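# Pathwidth-η Deletion: a quartic kernel for ladder-free modulators, and no uniform kernel in general

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghazy, Greilhuber, Hartmann and Sharma gave a kernel with $O(|M|^{60})$ vertices for Pathwidth-$\eta$ Deletion when $G-M$ has pathwidth at most $\eta$ and bounded elimination distance to pathwidth one. They conjectured that the problem has a kernel of size $g(\eta)k^c$ for an absolute constant $c$. We lower their exponent from 60 to 4 and replace the elimination-distance hypothesis by the weaker one that $G-M$ excludes a fixed ladder as a minor. We also disprove their conjecture, assuming $\mathsf{NP}\not\subseteq\mathsf{coNP/poly}$.

## 1. Introduction

Pathwidth-$\eta$ Deletion asks, given a graph $G$ and an integer $k$, whether there is a set $S$ of at most $k$ vertices with $\mathrm{pw}(G-S)\le\eta$. A family of kernels is *uniform* if the exponent in its size bound does not depend on $\eta$.

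### Previous results

Fomin, Lokshtanov, Misra and Saurabh [2] gave kernels of size $O(k^{c(\eta)})$. Giannopoulou, Jansen, Lokshtanov and Saurabh [3] showed that the analogous problem has a uniform kernel for treedepth, but not for treewidth unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.

For pathwidth, the strongest uniform result we know is the main theorem of Ghazy, Greilhuber, Hartmann and Sharma [1]. It gives a kernel with $g(\eta,\beta)|M|^{60}$ vertices when the input includes a set $M$ such that $G-M$ has pathwidth at most $\eta$ and elimination distance at most $\beta$ to graphs of pathwidth at most one. They obtain $O(|M|^3)$ vertices when $M$ is a vertex cover, and they conjecture a uniform kernel in $k$.

A later paper [4] excludes polynomial kernels for modulators to pathwidth $\eta+1$ when $\eta\ge1$, which does not settle the conjecture. The best lower bound in $k$ that we know excludes size $k^{2-\varepsilon}$ [5].

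### New results

The *2-treedepth* $\mathrm{td}_2$ of the empty graph is 0. For a graph with several blocks it is the maximum over the blocks. For a single block $F$ it is $1+\min_x\mathrm{td}_2(F-x)$. Huynh, Joret, Micek, Seweryn and Wollan [6], who define it by colourings, proved that a class has bounded 2-treedepth exactly when it excludes some ladder (a $2\times \ell$ grid) as a minor.

**Theorem 1.** Fix $\eta,\beta\ge0$. There is a polynomial-time algorithm that, given $(G,k,M)$ with $\mathrm{pw}(G-M)\le\eta$ and $\mathrm{td}_2(G-M)\le\beta$, outputs an equivalent instance $(G',k',M)$ of the same kind with $O_{\eta,\beta}(|M|^4)$ vertices and edges. The graph $G'$ is a minor of $G$, and $k'=k$ on no-instances.

Forests have $\mathrm{td}_2\le2$, and adding a vertex raises $\mathrm{td}_2$ by at most one. So elimination distance at most $\beta$ to forests implies $\mathrm{td}_2\le\beta+2$, and Theorem 1 implies the main theorem of [1] with exponent 4. It also covers classes that [1] does not, such as all forests of pathwidth at most $\eta$, for $\eta\ge 2$.

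Two consequences follow as in [1].

- Their bound on minor-minimal obstructions improves from $O(|M|^{60})$ to $O(|M|^4)$ vertices.
- Adding a constant-factor approximate solution [7] to the modulator gives a quartic kernel in $k+|M_0|$, where $M_0$ is a modulator to any fixed ladder-excluding class. For example, $M_0$ may be a feedback vertex set.

The hypothesis on $\mathrm{td}_2$ cannot simply be dropped.

**Theorem 2.** Let $d\ge2$ and $\eta\ge10(10d)^{3d+2}$.

(a) Unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$, Pathwidth-$\eta$ Deletion has no kernel or compression of bit size $O(k^{(d+1)/2-\varepsilon})$, for any $\varepsilon>0$.

(b) Unconditionally, for all large $k$, the class of graphs that are within $k$ vertex deletions of pathwidth at most $\eta$ has a minor-minimal obstruction with $\Omega_\eta(k^d)$ vertices.

Under the assumption in (a), the kernel exponent is therefore $\Omega(\log\eta/\log\log\eta)$, and the conjecture of [1] is false.

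We do not claim that either exponent is optimal. Unlike in [1], the constant factor in Theorem 1 is not explicit.

**Borrowed ideas.** From [1], which builds on [8], we take marking by pairs of modulator vertices and reusing the space occupied by a similar subgraph. Our last reduction is a form of protrusion replacement [9]. Reducing from exact set cover with a quadratic parameter follows [3].

## 2. Layouts

Put $W=\eta+1$. A *solution* is a set $S$ with $\mathrm{pw}(G-S)\le\eta$.

A *layout* gives each vertex $v$ a nonempty bounded open interval $I(v)$, so that adjacent vertices have intersecting intervals. A vertex is *alive* at the points of its interval. The *load* at a point is the number of vertices alive there, and the load of a layout is the maximum over all points. A graph has pathwidth at most $\eta$ exactly when it has a layout of load at most $W$.

Finitely many pairwise intersecting intervals have a nonempty intersection, which equals the intersection of at most two of them. The *span* of a connected subgraph is the union of its intervals, and is an interval.

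Sections 3 and 4 are independent and have separate notation.

## 3. The quartic kernel

Write $H=G-M$ and $\mu=|M|$. If $k\ge\mu$, output the edgeless graph on $M$ with budget 0. So assume $k<\mu$. Set
$$\rho=\beta+2W,\qquad q=300W^2\rho,\qquad Q=11W^2\mu .$$

Our rules keep $M$ and replace $H$ by a minor. This preserves the hypotheses because $\mathrm{td}_2$ is minor-monotone, by induction from two facts. Each block of a minor is a minor of a block. And if $F'$ is a nonempty minor of $F$ and $x\in V(F)$, then some $F'-x'$ is a minor of $F-x$.

### 3.1 Stars and chains

A *pattern of length $\ell$* in a graph $F$ consists of disjoint nonempty vertex sets $D_1,\dots,D_\ell$, called *units*, and a set $R$ of *anchors* disjoint from $D=\bigcup D_i$. It must be of one of two kinds.

- **Star.** Each $T_i=F[D_i]$ is a component of $F-R$.
- **Chain.** There are vertices $p_0\notin D\cup R$ and $p_i\in D_i$ such that each $T_i=F[D_i\cup\{p_{i-1}\}]$ is connected, and every edge of $F-R$ with an end in $D\setminus\{p_\ell\}$ lies in some $T_i$.

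The *body* is $\bigcup T_i$. A *run* of a chain is a union of consecutive $T_i$.

**Lemma 3.** For all $\beta,\ell$ there is $N$ with the following property. If $\mathrm{td}_2(F)\le\beta$ and at least $N$ vertices of $F$ are designated as terminals, one can find in polynomial time a pattern of length $\ell$ with at most $\beta$ anchors and a terminal in every unit.

*Proof.* We use induction on $\beta$; the case $\beta=0$ is vacuous. If $\ell$ components contain terminals, they form a star. Otherwise pass to a component with at least $N/\ell$ terminals. We may also assume that no $F-x$ has $\ell$ components containing terminals, since these would form a star with anchor $x$.

For a block $B$ and $x\in V(B)$, the *branch* at $x$ is the component of $F-E(B)$ containing $x$. Call $x$ *active* in $B$ if its branch contains a terminal.

Suppose some block $B$ has more than $N(\beta-1,\ell)$ active vertices. Find $y$ with $\mathrm{td}_2(B-y)\le\beta-1$; brute force is polynomial for fixed $\beta$. Apply induction to $B-y$ with the active vertices as terminals. Add $y$ to the anchors, and replace each unit by the union of the branches at its vertices. This is the required pattern.

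Otherwise, consider the incidence tree of the vertices and blocks of $F$, and its minimal subtree containing the terminals. This subtree has bounded degree. Call a node *special* if it is a terminal or has degree at least three in the subtree. For large $N$, some path in the subtree has as many special nodes as we wish.

Orient this path. Cut it at $\ell+1$ edges, each leading from a vertex node $p_i$ to a block node, with a special node between any two consecutive cuts. Let $D_i$ consist of the vertex nodes in the part of the whole incidence tree between cuts $i-1$ and $i$. These sets form a chain without anchors, and each contains a terminal. ∎

A *sweep* of a connected graph from $p$ to $p'$ is a layout in which $p$ starts first and $p'$ ends last, with ties allowed. The *rank* of a star unit is $\mathrm{pw}(T_i)+1$. The rank of a chain unit is the minimum load of a sweep of $T_i$ from $p_{i-1}$ to $p_i$, minus one. In $H$, all ranks lie between 1 and $W+1$.

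If consecutive chain units are merged, the new rank is the maximum of their ranks. Indeed, sweeps can be concatenated. Conversely, a sweep of the run gives one of $T_i$ by contracting the earlier part into $p_{i-1}$ and the later part into $p_i$.

A pattern in $H$ is *regular of rank $\gamma$* if it has length $q$ and at most $\rho$ anchors, all its units have rank $\gamma$, and every anchor has a neighbour in every unit.

**Lemma 4.** There is a constant $N_0$ with the following property. If $A\subseteq V(H)$ contains $N_0$ terminals and $|N_H(A)|\le2W$, one can find in polynomial time a regular pattern with body in $A$ and a terminal in every unit.

*Proof.* Apply Lemma 3 to $H[A]$ and add $N_H(A)$ to the anchors. This gives a pattern in $H$ of any desired constant length. For a star, keep $q$ units with the same rank and the same neighbouring anchors.

For a chain, let the *score* of a run be its rank plus the number of anchors adjacent to its units. Start with a run of length $q^{\rho+W+2}$ and split it into $q$ equal runs. If all have the same score as the whole, use them as the new units. Otherwise repeat inside one of smaller score. The score can drop at most $\rho+W$ times.

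In both cases, discard the anchors that have no neighbour in the remaining units. ∎

### 3.2 Making and using free space

The first lemma pulls a subgraph in between two lightly loaded points.

**Lemma 5 (retraction).** In a layout of any load, let $\theta'<\theta$ be points of load at most $W-\gamma$ that are not endpoints of intervals. Let $T$ be an induced subgraph such that the interval of every neighbour outside $T$ meets $[\theta',\theta]$. Suppose that either

1. $T$ has a layout of load at most $\gamma$; or
2. $T$ is connected and has a layout of load at most $\gamma+1$ in which a vertex $p$ starts first, and the given interval $I(p)$ meets $[\theta',\theta]$.

Then for every small $\epsilon>0$ we can redraw $T$ inside $(\theta'-\epsilon,\theta+\epsilon)$. The load is unchanged on $[\theta',\theta]$ and is at most $W$ on the two margins.

*Proof.* We treat the right side; the left side is then treated symmetrically. Choose $\epsilon$ so that $[\theta,\theta+\epsilon]$ contains no endpoint. Call a vertex of $T$ *past*, *present* or *future* according as its interval lies before, contains, or lies after $\theta$.

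Place the auxiliary layout from (1) or (2) in $(\theta,\theta+\epsilon)$. Give each future vertex its auxiliary interval. Let each present vertex keep its left endpoint and end where its auxiliary interval ends.

This is a layout. No past vertex has a future neighbour. An outside neighbour of a future vertex is alive on the whole margin. An outside neighbour of a present vertex meets it at or before $\theta$.

In case (1) the load bound is immediate. In case (2), let $x$ be a point of the margin at which a future vertex is alive. Take a path in $T$ from $p$ to that vertex, and let $u$ be its first vertex whose auxiliary interval contains $x$. The auxiliary intervals of all earlier vertices on the path lie left of $x$.

If $u$ is not future, at most $\gamma$ future vertices are alive at $x$. If $u$ is future, the path contains a present vertex before $u$, because $p$ is not future. That vertex has already ended, and at most $\gamma+1$ future vertices are alive. Either way, the load at $x$ exceeds the load at $\theta$ by at most $\gamma$. ∎

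For the next two lemmas, fix an edge $mv$ with $m\in M$ and $v\in V(H)$, a set $S$ with $|S|\le k$, and a layout of $(G-mv)-S$ of load at most $W$. Vertices outside $S$ *survive*. A *$\gamma$-gap* is a nonempty open interval on which the load is at most $W-\gamma$.

For a set $A$ of surviving vertices, let $A^+$ consist of $A$ and all vertices alive at an endpoint of an interval of $A$. Then $|A^+|\le(2W+1)|A|$, and we have:

> **(†)** If a connected surviving subgraph avoids $A^+$ and its span meets $I(z)$ for some $z\in A$, then its span lies in $I(z)$.

Call a star unit or a chain run *calm* if it avoids $S\cup\{v\}$ and its span lies in $I(z)$ for each of its surviving neighbours $z\in M\cup R$.

**Lemma 6.** Consider a regular pattern of rank $\gamma$.

(a) A calm star unit can be redrawn to create a $\gamma$-gap inside its old span.

(b) A calm run of $10W$ chain units can be redrawn to create two $\gamma$-gaps inside its old span. Moreover, for some $T_b$ in the run, every vertex of $T_b$ is then alive somewhere between the two gaps.

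The load stays at most $W$ and increases only within an arbitrarily short interval. In particular, any finitely many earlier gaps each still contain a gap.

*Proof.* (a) On some short interval without endpoints, at least $\gamma$ vertices of the unit are alive. Erase the unit and redraw it in the left half of that interval. The right half is a gap.

(b) Taking every second $T_i$ gives $5W$ disjoint connected subgraphs. Their spans cover each point at most $W$ times, so five of the spans are pairwise disjoint. By the Erdős–Szekeres theorem, three of these, belonging to $T_a,T_b,T_c$ with $a<b<c$, occur in monotone order. By symmetry, assume they occur from left to right.

Let $T'=T_{a+1}\cup\dots\cup T_{c-1}$, whose ends are $p_a$ and $p_{c-1}$. Contract the part of $T'$ before $T_b$ into $p_{b-1}$ and the part after $T_b$ into $p_b$, taking unions of intervals. Restricting to the old span of $T_b$ gives a sweep of $T_b$. Hence, in the actual layout, at least $\gamma+1$ vertices of $T'$ are alive on some short interval $J$ in that span. We choose $J$ without endpoints. Neither end of $T'$ is alive on $J$.

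Erase all vertices of $T'$ except its ends. Since $T'$ is connected, every point between $I(p_a)$ and $I(p_{c-1})$ loses at least one vertex. Draw a sweep of $T'$ of load $\gamma+1$ in the middle third of $J$. Extend the old intervals of the two ends towards $J$ to join their intervals in the sweep.

All other neighbours of the redrawn interior vertices lie in $M\cup R$, and are alive on $J$ by calmness. The outer thirds of $J$ are the two gaps. ∎

A pattern *serves* a pair $z,z'\in M$, possibly with $z=z'$, if some component of its body is adjacent in $G$ to both. A triple $(z,z',\gamma)$ is *rich* if $Q$ regular patterns of rank $\gamma$ with disjoint bodies serve $z,z'$.

**Lemma 7.** If $(z,z',\gamma)$ is rich and $z,z'$ survive, then one application of Lemma 6 creates a $\gamma$-gap in $I(z)\cap I(z')$. No interval of $M$ changes.

*Proof.* Put $A=M\setminus S$. The set $S\cup\{v\}\cup A^{++}$ has fewer than $Q$ vertices, so it misses the body of one of the patterns.

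If this pattern is a star with $R\setminus S\subseteq A^+$, then a unit adjacent to both $z$ and $z'$ is calm by (†). Apply Lemma 6 to it.

Otherwise the body lies in a connected surviving subgraph that avoids $A^+$. For a chain, take the body itself. For a star, add a surviving anchor outside $A^+$. By (†), every interval of the body lies in $I(x)$ for every surviving $M$-neighbour $x$ of the body, including $z$ and $z'$.

By the choice of $q$, some star unit, or some run of $10W$ chain units, also avoids $(R\setminus S)^+$. It is calm, and we apply Lemma 6. ∎

### 3.3 An irrelevant edge

**Lemma 8.** Suppose a regular pattern of rank $\gamma$ has a neighbour of $m\in M$ in every unit, and $(z,z',\gamma)$ is rich for every pair $z,z'$ that it serves. Let $v\in D_{q/2}$ be a neighbour of $m$. Then $(G,k)$ and $(G-mv,k)$ are equivalent.

*Proof.* Let $S$ be a solution for $G-mv$ with $|S|\le k$, and fix a layout of $(G-mv)-S$ of load at most $W$. We find a solution for $G$ that is no larger. We may assume $m,v\notin S$. Below, "gap" means $\gamma$-gap, and earlier gaps are shrunk whenever Lemma 6 is applied.

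For each component $C$ of the body, let $M_C=(N_G(C)\cap M)\setminus S$. This set contains $m$. By Lemma 7 its intervals pairwise intersect, so their common intersection is $I(z)\cap I(z')$ for some $z,z'\in M_C$. Applying Lemma 7 for each $C$ in turn, we obtain gaps
$$\Gamma_C\subseteq\bigcap_{z\in M_C}I(z).$$

**Many deletions.** Suppose $|S\cap D|\ge\rho+3$. Replace $S\cap D$ by $R\cup\{m\}$, together with $p_0,p_q$ in the chain case. Erase the intervals of $D$. Since $m$ is now deleted, each $\Gamma_C$ has load at most $W-\gamma-1$. Draw what remains of each $C$ in $\Gamma_C$, using disjoint subintervals for different components. This shows that the new set is a solution for $G$.

So assume $|S\cap D|\le\rho+2$.

**Star.** Let $A=(R\setminus S)\cup\{m\}$ and $J=\bigcap_{z\in A}I(z)$. Some unit $C$ avoids $S\cup\{v\}\cup A^{++}$, and its span lies in $J$ by (†).

We first obtain a gap in $J$. If $M_C\subseteq A^+$, then $C$ is calm and Lemma 6 gives one. Otherwise take $z\in M_C\setminus A^+$. Its interval meets the span of $C$, so (†) gives $I(z)\subseteq J$. Hence $\Gamma_C\subseteq J$.

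Let $C'$ be the unit containing $v$. Choose non-endpoints $\theta'<\theta$, one in the gap in $J$ and the other in $\Gamma_{C'}$. Both lie in $I(m)$, and each surviving outside neighbour of $C'$ is alive at one of them. Lemma 5(1) redraws $C'-S$ inside $I(m)$. The result is a layout of $G-S$ of load at most $W$.

**Chain.** Now the body is a single component $C$, and $|M_C|\le W$ because these vertices are alive together. Put $A=M_C\cup(R\setminus S)$. At most $2W(W+\rho)+\rho+4\le6W\rho$ vertices of $C$ lie in $S\cup\{v\}\cup A^+$, and each lies in at most two of the $T_i$.

So on each side of the unit $D_{q/2}$ there is a run of $10W$ units avoiding all these vertices. Both runs are calm. Apply Lemma 6(b) to both, obtaining four gaps and subgraphs $T_i,T_j$ with $i<q/2<j$. The vertex $m$ and all surviving anchors are alive on the four gaps.

Choose a non-endpoint in each of these gaps and one in $\Gamma_C$. Let $\theta'$ and $\theta$ be the smallest and largest of the five points. Then $[\theta',\theta]\subseteq I(m)$, and the interval of every vertex in $A\cup V(T_i)\cup V(T_j)$ meets $[\theta',\theta]$. These vertices include $p_i$ and all surviving outside neighbours of
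$$K=T_{i+1}\cup\dots\cup T_{j-1}.$$
The graph $K$ has a sweep of load $\gamma+1$ starting at $p_i$. Let $T$ be the component of $K-S$ containing $p_i$.

If $v\in T$, then Lemma 5(2) redraws $T$ inside $I(m)$, and $S$ is a solution for $G$.

If $v\notin T$, some $s\in S\cap V(K)$ has a neighbour in $T$. Put $S'=(S\setminus\{s\})\cup\{m\}$, and temporarily give $s$ an interval containing all the others. This is a layout of $G-S'$. Its load is unchanged on the old interval $I(m)$, and elsewhere it can exceed $W$ only because of $s$.

The component of $K-S'$ containing $p_i$ also contains $s$. Lemma 5(2) redraws this component inside the old interval $I(m)$. The load is now at most $W$ everywhere, so $S'$ is a solution for $G$. ∎

### 3.4 Proof of Theorem 1

Compute a path decomposition $X_1,\dots,X_L$ of $H$ of width at most $\eta$, and put $X_0=X_{L+1}=\emptyset$. Let $V(i,j)$ be the set of vertices of $H$ that occur only in bags with indices strictly between $i$ and $j$. Its neighbourhood in $H$ lies in $X_i\cup X_j$.

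We apply the following two rules, restarting after each change.

**Rule 1.** For each $i<j$ and each $m\in M$ with at least $N_0$ neighbours in $V(i,j)$, compute a regular pattern by Lemma 4, with these neighbours as terminals. Call $\{i+1,\dots,j-1\}$ its *range*.

For each triple $(z,z',\gamma)$, consider the ranges of the computed patterns of rank $\gamma$ that serve $z,z'$. The greedy algorithm for intervals finds either $Q$ disjoint ranges or fewer than $Q$ indices meeting all of them. In the first case the triple is rich. In the second case, mark those indices. Also mark $0$ and $L+1$. There are $O(\mu^3)$ marks in total.

Suppose $i<j$ are consecutive marks and some $m$ has at least $N_0$ neighbours in $V(i,j)$. The range of the corresponding pattern contains no mark, so the pattern satisfies the hypothesis of Lemma 8. Delete the edge given by that lemma.

If Rule 1 deletes nothing, each $m\in M$ has $O(\mu^3)$ neighbours in $H$. So there are $O(\mu^4)$ edges between $M$ and $H$.

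**Rule 2.** Discard the old marks. Mark $0$, $L+1$, and the index of one bag for each neighbour of $M$ in $H$. This gives $O(\mu^4)$ marks. For consecutive marks $i<j$, the set $V(i,j)$ has no neighbour in $M$. We shrink it if its size exceeds a suitable constant.

The property $\mathrm{pw}\le\eta$ is minor-closed, hence definable in monadic second-order logic. We use a standard consequence [9, 10]. Graphs with at most $\rho+2$ labelled boundary vertices fall into finitely many *types*, computable in polynomial time on graphs of bounded pathwidth. When such a graph is glued to another along its boundary, whether the result has pathwidth at most $\eta$ depends on the first graph only through its type.

Apply Lemma 3 to $H[V(i,j)]$ with all vertices as terminals, and add the neighbourhood of $V(i,j)$ to the anchors. This gives a pattern in $G$ of large constant length $\ell$. For $1\le h<\ell$, let
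$$F_h=G[R\cup V(T_1\cup\dots\cup T_h)].$$
Its boundary is $R$, together with $p_0,p_h$ in the chain case.

The *signature* of $F_h$ is the set of all triples $(A,\ |S'|,\ \text{type of }F_h-A-S')$, where $A$ is a set of boundary labels and $S'$ is a set of at most $\rho+2$ non-boundary vertices. There are boundedly many signatures, and they are computable in polynomial time. So for large $\ell$ we find $g<h$ such that $F_g$ and $F_h$ have the same signature. Replace $F_h$ by $F_g$.

The result is a proper minor of $G$. For a star, we have deleted $D_{g+1},\dots,D_h$. For a chain, we have deleted their edges to $R$ and contracted them into $p_g$.

In both graphs, a minimum solution uses at most $\rho+2$ non-boundary vertices of the exchanged part. Otherwise it could delete the boundary instead, because the non-boundary vertices induce a graph of pathwidth at most $\eta$. Equal signatures therefore give equal optima.

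Each change decreases $|V(G)|+|E(G)|$, so the process takes polynomial time. At the end, $G$ has $O(\mu^4)$ vertices. It has at most $\mu^2$ edges inside $M$, at most $\eta|V(H)|$ edges inside $H$, and $O(\mu^4)$ edges between them. ∎

## 4. No uniform kernel in general

The main step is a gadget that tests membership in an arbitrary relation $\mathcal R\subseteq[n]^{d+1}$, where a tuple is chosen by deleting only $O(n)$ vertices.

Informally, a rigid frame limits the load available along the line. The relation is stored at the leaves of an $n$-ary tree of nested pieces. Each chosen coordinate forces one child piece to be cut out, and its two heavy ends then fit only to the left of the frame. At the last level, one edge decides whether this is possible.

### 4.1 The construction

We describe a weighted graph. A vertex of weight $w(v)$ stands for a clique on $w(v)$ vertices, and an edge stands for a complete join between the two cliques.

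**Numbers.** Put $K=10d$, $U=\lfloor W/10\rfloor$ and $\gamma=W-3U$. Define
$$t_j=K^{3j-2},\quad c_j=K^{3j-1}\quad(j\ge1),\qquad \lambda_j=K^{3j}\quad(j\ge0),$$
$$B_j=2(t_1+\dots+t_j),\qquad B=B_d,$$
$$\Theta_i=\sum_{j=i}^d\bigl(c_j+2t_j+3(t_i+\dots+t_{j-1})\bigr),\qquad \sigma_j=\Theta_1-\Theta_{j+1}.$$
Empty sums are zero, so $B_0=\sigma_0=\Theta_{d+1}=0$.

For $1\le j\le d$ we have $B_j\le3t_j$ and $0<\Theta_j-\Theta_{j+1}\le1.3c_j$, and hence $\sigma_j\le2c_j$. It follows that
$$B_{j-1}<t_j,\qquad B_j<c_j\qquad(1\le j\le d),$$
$$B_j+\sigma_j<\lambda_j,\qquad t_{j+1}\ge10\lambda_j\qquad(0\le j\le d).$$
Also $U\ge10t_{d+1}$.

**Pieces.** A piece of level $j$, for $0\le j\le d$, has two *end beads* $e,e'$ of weight $\gamma-\lambda_j$ and a vertex $r$ adjacent to both. At level 0, $w(r)=t_1$ and there is nothing else. At level $j\ge1$, $w(r)=t_{j+1}-c_j-t_j$, and the piece also has the following parts.

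- **Three ropes.** Each is a path $u_1\dots u_j$ with $w(u_i)=w(u_j)+t_i+\dots+t_{j-1}$. The *hub rope* has $w(u_j)=c_j$, and its last vertex is the *hub*. The *left* and *right ropes* have $w(u_j)=t_j$. The first vertices of the hub rope and the left rope are adjacent to $e$. The first vertex of the right rope is adjacent to $e'$.
- **Inner beads** $b_0,\dots,b_n$ of weight $\gamma$, all adjacent to the hub. The last vertex of the left rope is adjacent to $b_0$, and that of the right rope to $b_n$.
- **Hooks** $h_0,\dots,h_n$ of weight $t_j$, with $h_a$ adjacent to $b_a$.
- **Children and links.** For each $a\in[n]$ there is a piece of level $j-1$, called child $a$, and two *links* $s_a,s'_a$ of weight $t_j$. The link $s_a$ is adjacent to $b_{a-1}$ and to the child's $e$. The link $s'_a$ is adjacent to $b_a$, to the child's $e'$, and to the child's hub if it has one.

The inner beads, hooks, links and children form the *row* of the piece.

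Take one piece of level $d$. Each of its level-0 descendants has an address $(a_1,\dots,a_d)$, where $a_j$ is the child taken at level $j$.

**Labels.** For each $a\in[n]$, add vertices $x_j^a$ for $0\le j\le d$ and $y_j^a$ for $1\le j\le d$, each of weight $\lambda_j$. In every piece of level $j\ge1$:

- join $x_j^a$ to $s_a$ and $s'_a$;
- join $y_j^a$ to $h_{a-1}$, $h_a$ and the hub;
- for $1\le i<j$, join every $y_i^a$ to the $i$-th vertex of each rope.

Join $x_0^{a_0}$ to the end bead $e$ of the level-0 piece with address $(a_1,\dots,a_d)$ exactly when $(a_0,\dots,a_d)\notin\mathcal R$.

**Frame.** Add vertices $f_0,\dots,f_{4d+2}$ and $g_0,\dots,g_{4d+1}$. For $0\le q\le4d+2$, the *wall* $C_q$ is a clique consisting of:

- $f_q$, and those of $g_{q-1},g_q$ that exist;
- all $x_j^a$ with $4j+1\le q\le4d+1$;
- all $y_j^a$ with $4j-1\le q\le4d+1$.

The *core* of a tuple $\mathbf a=(a_0,\dots,a_d)$ is obtained by removing all labels except $x_j:=x_j^{a_j}$ and $y_j:=y_j^{a_j}$. The weights of sets below are measured in a core. They do not depend on $\mathbf a$.

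*Room* $q$ is the part between walls $q$ and $q+1$. For $1\le i\le d$, room $4i-3$ is *wide*, and we choose $w(g_{4i-3})$ so that
$$w(C_{4i-3}\cap C_{4i-2})=W-\gamma-\Theta_i .$$
Every other room $q$ is *narrow*, with $w(g_q)=4U$. Finally, choose $w(f_q)$ so that
$$w(C_q)=W-\Theta_i\qquad\text{whenever }4i-5\le q\le4i-2,\quad 1\le i\le d+1 .$$
The labels of a core weigh at most $3\lambda_d$ in total, and $\Theta_1<\lambda_d$. So every $f_q$ and $g_q$ has weight at least $U$.

**Lemma 9.** Consider a child of level $j$ together with its links $s,s'$, ignoring labels.

(a) It has a path decomposition from the bag $\{s\}$ to the bag $\{s'\}$ in which every bag weighs at most $\gamma+t_{j+1}$.

(b) Every vertex set meeting all its $s$–$s'$ paths weighs at least $t_{j+1}$.

*Proof.* For $j=0$ the graph is the path $s,e,r,e',s'$, and both claims are clear. Let $j\ge1$.

(a) By induction, the row can be traversed from the last vertex of the left rope to that of the right rope with bags of weight at most $\gamma+t_j$. Each hook appears in a bag $\{b_a,h_a\}$.

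Start with $\{s\}$ and $\{s,e\}$. Next take $e$, $r$, and the first vertices of the hub rope and the left rope. This bag weighs $\gamma-\lambda_j+t_{j+1}+B_{j-1}$. Keep $r$ and advance along the two ropes; these bags contain no bead and weigh less than $\gamma$.

Keep $r$ and the hub, of total weight $t_{j+1}-t_j$, while traversing the row and then going back along the right rope to its first vertex $u$. Finish with $\{r,\text{hub},u,e'\}$, $\{\text{hub},e',s'\}$ and $\{s'\}$. All bags satisfy the bound.

(b) Each of $s,s',e,e'$ is heavy enough on its own. A separating set that avoids them must contain $r$ and a vertex of the hub rope. It must also cut the route through the left rope, the row and the right rope, which costs at least $t_j$ by induction. The total is at least $w(r)+c_j+t_j=t_{j+1}$. ∎

### 4.2 The core tests the relation

Fix $\mathbf a$. Let $P_d$ be the top piece, and let $P_{j-1}$ be child $a_j$ of $P_j$. Let $S_j$ be the pair of links of that child. Put $S_{d+1}=\emptyset$ and $S_{>j}=\bigcup_{l>j}S_l$, so that $w(S_{>j})=B-B_j$.

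**Lemma 10.** If $\mathbf a\in\mathcal R$, its core has a solution of size $B$.

*Proof.* Delete $S_1,\dots,S_d$. We describe a path decomposition that passes through the walls in order.

Before wall 0, introduce the first vertices of the ropes of $P_1,\dots,P_d$, of total weight $\Theta_1$. While holding them, use the bags $\{e,r\}$ and $\{r,e'\}$ for each of $P_0,\dots,P_d$. The weight is at most $\Theta_1+\gamma+t_{d+1}\le W$. Since $\mathbf a\in\mathcal R$, the piece $P_0$ has no remaining neighbours.

For $i=1,\dots,d$, we arrive at wall $4i-3$ holding the $i$-th vertex of every rope of $P_i,\dots,P_d$. These weigh $\Theta_i$, so they fit through this wall and the preceding walls of the same weight.

The following wide room has a further $\gamma$ available, and all labels of levels below $i$ are present in it. Traverse the row of $P_i$ from the left as far as $b_{a_i-1}$, and keep the hook $h_{a_i-1}$. Then traverse it from the right as far as $b_{a_i}$, and keep the hook $h_{a_i}$. By Lemma 9(a), each traversal replaces a held vertex of weight $t_i$ by bags of weight at most $\gamma+t_i$, so it fits. In the traversed parts, only the two kept hooks have a label neighbour of level at least $i$.

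The held weight is again $\Theta_i$, so we can pass wall $4i-2$. In the next narrow room, introduce $y_i$. It meets the hub, the two hooks, and the held vertices of the higher ropes. Forget the hub and the hooks, and advance each higher rope by one vertex. These bags weigh at most $4U+3\lambda_d+2\Theta_1\le W$, and the held weight becomes $\Theta_{i+1}$.

After step $d$ nothing is held, and we finish the frame. ∎

**Lemma 11.** If $\mathbf a\notin\mathcal R$, its core has no solution of size at most $B$.

*Proof.* Suppose it has one, deleting $\delta(v)$ vertices from the clique of each weighted vertex $v$. Fix a layout of the remainder of load at most $W$.

Let $I(v)$ be the intersection of the intervals of the surviving copies of $v$. If no copy survives, put $I(v)=\mathbb R$, so **a fully deleted vertex counts as alive everywhere**. These intervals are nonempty, and those of any clique have a common point. For every set $X$ of vertices alive at a common point,
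$$\delta(X)\ge w(X)-W,\qquad\text{and in particular}\qquad w(X)\le W+B.\tag{1}$$
A vertex *lies left* or *right* of a point if its whole interval does.

**The frame is rigid.** Choose a common point $\pi_q$ of each wall $C_q$. Since $U>\Theta_1+B$, no vertex outside $C_q$ of weight at least $U$ is alive at $\pi_q$. Applied to the vertices $f_q$, this shows that the points are distinct. Applied to $g_q$, it shows that no other wall point lies between $\pi_q$ and $\pi_{q+1}$.

We may therefore assume $\pi_0<\dots<\pi_{4d+2}$, and we identify room $q$ with $[\pi_q,\pi_{q+1}]$. No bead is alive at a wall point. No bead is alive in a narrow room either, because $4U+\gamma-\lambda_d>W+B$.

**Strands.** For $l\ge1$, the piece $P_l$ has three *strands*:

- its hub rope;
- its left rope, with the part of the row up to $b_{a_l-1}$ and its hook;
- its right rope, with the part of the row from $b_{a_l}$ and its hook onwards.

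Each strand connects an end bead of $P_l$ to $y_l$. The strands are pairwise disjoint and avoid $S_1,\dots,S_d$. Those of levels above $j$ avoid $P_j$.

Suppose the end beads of $P_i,\dots,P_d$ lie left of $\pi_0$, and $y_i$ lies right of $\pi_{4i-2}$. Let $\tau\in[\pi_0,\pi_{4i-2}]$.

In a strand of level above $i$, the first $i$ rope vertices join an end bead to $y_i$. So one of them is alive at $\tau$, and we choose one. In a strand of level $i$, the vertices alive at $\tau$ separate the end bead from $y_i$ within the strand, and we choose all of them.

Each strand contributes at least the weight of its $i$-th rope vertex. This follows because rope weights decrease along a rope and, at level $i$, from Lemma 9(b). So the set $Z_i(\tau)$ of chosen vertices satisfies
$$w(Z_i(\tau))\ge\Theta_i.\tag{2}$$
Put $Z_{d+1}(\tau)=\emptyset$.

**The induction.** Let $V$ be the vertex set of the weighted core. We prove the following for $j=d,d-1,\dots,0$.

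- $(H_j)$: $\delta(P_j\cup C_{4d+2})\le B_j$ and $\delta(V\setminus S_{>j})\le5\lambda_j$.
- $(E_j)$: both end beads of $P_j$ lie left of $\pi_0$.
- $(L_j)$: $x_j$ lies right of $\pi_{4j}$ and, if $j\ge1$, $y_j$ lies right of $\pi_{4j-2}$.
- $(N_j)$, for $j\ge1$: the inner beads $b_0,\dots,b_n$ of $P_j$ lie left of $\pi_{4j-2}$.

This will finish the proof, since $(E_0)$ and $(L_0)$ contradict the edge between $x_0$ and an end bead of $P_0$.

Statement $(H_d)$ holds because $\delta(V)\le B$. Assume $(H_j)$ and all statements with larger index. Then (2) is available for every $i>j$.

*Step 1: no end bead of $P_j$ lies in a wide room.* Suppose one lies in room $4i-3$. Let $\tau$ be a point where it meets the vertex $r$ of $P_j$. The following are all alive at $\tau$: the set $C_{4i-3}\cap C_{4i-2}$, the set $Z_{\max(i,j+1)}(\tau)$, the bead, and $r$. Their total weight is at least
$$(W-\gamma-\Theta_i)+(\Theta_i-\sigma_j)+(\gamma-\lambda_j)+(t_{j+1}-\lambda_j)>W+7\lambda_j .$$
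They avoid $S_{>j}$, so (1) contradicts $(H_j)$.

*Step 2: no end bead of $P_j$ lies right of $\omega:=\pi_{4d+2}$.* The last wall weighs $W$. By (1) and $(H_j)$, no vertex of $P_j$ heavier than $B_j$ is alive at $\omega$. This applies to $r$ and to the hub rope. So if one end bead lies right of $\omega$, then both do, and so does the hub if $j\ge1$.

Let $z=y_j$ if $j\ge1$, and $z=x_0$ otherwise. This label is alive at $\pi_{4d+1}$ and has a neighbour right of $\omega$, so it is alive at $\omega$. If $j<d$, both links of $S_{j+1}$ are alive at $\omega$ too, by $(N_{j+1})$. Hence
$$\delta(C_{4d+2}\cup S_{j+1}\cup\{z\})\ge w(S_{j+1})+\lambda_j .$$
For $l>j+1$, the links of $S_l$ are alive at $\pi_0$, by $(E_{l-1})$ and $(L_l)$. Hence
$$\delta(C_0\cup S_{>j+1}\cup Z_{j+1}(\pi_0))\ge w(S_{>j+1})-\sigma_j .$$
The two sets are disjoint. Adding the inequalities gives $\delta(V)\ge B-B_j+\lambda_j-\sigma_j>B$, a contradiction.

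Beads avoid wall points and narrow rooms, so Steps 1 and 2 prove $(E_j)$.

*Step 3: proof of $(L_j)$.* Let $q\le4j$. For every $l>j$, the links of $S_l$ are now alive at $\pi_q$, by $(E_{l-1})$ and $(L_l)$. So the set
$$X_q=C_q\cup S_{>j}\cup Z_{j+1}(\pi_q)$$
is alive at $\pi_q$, and $w(X_q)\ge W+B-B_j-\sigma_j>W+B-\lambda_j$.

By (1), no label of level $j$ outside $C_q$ is alive at $\pi_q$. In particular, $x_j$ misses $\pi_{4j}$, and $y_j$ misses $\pi_{4j-2}$ if $j\ge1$. These labels are alive at $\pi_{4d+1}$, which proves $(L_j)$.

From now on let $j\ge1$. Note that (2) is now available for $i=j$.

*Step 4: proof of $(N_j)$.* Since $w(C_{4j})=W-\Theta_{j+1}$, we have the sharper bound $w(X_{4j})\ge W+B-B_j$. As $c_j>B_j$, no vertex of the hub rope of $P_j$ is alive at $\pi_{4j}$. By $(E_j)$, the hub therefore lies left of $\pi_{4j}$.

Every inner bead meets the hub and avoids the two narrow rooms that form $[\pi_{4j-2},\pi_{4j}]$. This proves $(N_j)$.

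*Step 5: proof of $(H_{j-1})$.* By $(N_j)$ and $(L_j)$, both links of $S_j$ are alive at $\pi_{4j-2}$ and at $\pi_{4j}$. Consider
$$X=C_{4j}\cup S_{>j-1}\cup Z_{j+1}(\pi_{4j}),\qquad Y=C_{4j-2}\cup S_{>j-1}\cup Z_j(\pi_{4j-2}).$$
Each set is alive at one point and weighs at least $W+B-B_{j-1}$. By (1),
$$\delta(V\setminus X)\le B_{j-1},\qquad\delta(V\setminus Y)\le B_{j-1}.$$
Since $X$ avoids $P_{j-1}\cup C_{4d+2}$, the first half of $(H_{j-1})$ follows.

The set $X$ contains none of the first $j$ rope vertices of any strand of level above $j$. Otherwise that strand would contribute at least $t_j>B_{j-1}$ more than was counted in (2), giving $w(X)>W+B$. Hence $Z_{j+1}(\pi_{4j})$ and $Z_j(\pi_{4j-2})$ are disjoint.

So $X\cap Y$ consists of $S_{>j-1}$ and the labels of levels below $j$. These labels weigh at most $3\lambda_{j-1}$ in total. Therefore
$$\delta(V\setminus S_{>j-1})\le2B_{j-1}+3\lambda_{j-1}\le5\lambda_{j-1}.$$
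This completes the induction. ∎

**Corollary 12.** The minimum solution of the core of $\mathbf a$ has size exactly $B$ if $\mathbf a\in\mathcal R$, and size greater than $B$ otherwise.

*Proof.* It remains to exclude a solution of size below $B$ when $\mathbf a\in\mathcal R$. Adding the single vertex $x_0$ to such a solution would contradict Lemma 11 for the relation $\mathcal R\setminus\{\mathbf a\}$. ∎

### 4.3 Choosing the tuple

We now work with the unweighted graph. A *selector* is a new vertex joined by one edge to each of two private copies of $K_W$. We may assume that a solution contains no private vertex, since it can take the selector instead.

**Two surviving selectors cannot lie in the same component.** Otherwise, take three of their private cliques. Each has a point at which only its own vertices are alive. The two outer cliques are joined by a path avoiding the middle one, and some vertex of this path is alive at the middle point. This is impossible.

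Put $N=B+2\lambda_d+2$. For $0\le j\le d$ and $a\in[n]$, the *cell* $(j,a)$ consists of:

- the label vertices of level $j$ and value $a$, whose number is $\Lambda_j$, where $\Lambda_0=1$ and $\Lambda_j=2\lambda_j$ for $j\ge1$;
- $N$ new *guard* selectors;
- $2N$ new *choice* selectors.

Join each guard to all label vertices and all choice selectors of its cell. Join the choice selectors of different cells of the same level completely. The whole construction of Section 4.1, with these additions, is a *gadget*. Put
$$k_0=B+\sum_{j=0}^d\bigl(N+(n-1)(2N+\Lambda_j)\bigr)=\Theta(n).$$
Given a solution, call a cell *open* if one of its choice selectors survives.

**Lemma 13.** Every solution of a gadget has size at least $k_0$. If it has size exactly $k_0$, then each level $j$ has exactly one open cell $(j,a_j)$, and $(a_0,\dots,a_d)\in\mathcal R$. Conversely, every tuple in $\mathcal R$ arises from a solution of size $k_0$ in this way.

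*Proof.* Each level has at most one open cell. An open cell loses all its $N$ guards. A closed cell loses its $2N$ choice selectors. It also loses either all its $\Lambda_j$ label vertices or at least $N-1$ guards, and $N-1>\Lambda_j+B$.

So level $j$ costs at least its summand in $k_0$. It exceeds that summand by more than $B$ if it has no open cell, or if a label vertex survives in a closed cell.

A solution of size at most $k_0$ therefore selects a tuple and spends at most $B$ on its core. By Corollary 12, the tuple is in $\mathcal R$ and the solution has size exactly $k_0$.

Conversely, given $\mathbf a\in\mathcal R$, delete the guards of the cells $(j,a_j)$, and the choice selectors and labels of all other cells. Then apply Lemma 10 to the core. Every other remaining component is a private clique or a selector with its two private cliques, and has pathwidth $\eta$. ∎

### 4.4 Proof of Theorem 2

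**(a)** We use the following theorem of Dell and Marx [11], in the form used in [3, Section 3]. For fixed $r\ge3$ and $\varepsilon>0$, deciding whether an $r$-uniform hypergraph on $n$ vertices has a perfect matching admits no compression of size $O(n^{r-\varepsilon})$, unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.

Take $r=d+1$ and such a hypergraph on $[n]$; we may assume that $r$ divides $n$. Let $\mathcal R$ consist of all orderings of its hyperedges. Take $n/r$ gadgets for $\mathcal R$. Completely join the choice selectors of any two distinct cells that have the same value $a$. Set
$$k=(n/r)\,k_0=O(n^2).$$
For fixed $\eta$ and $d$, this takes polynomial time.

By Lemma 13, a solution of size at most $k$ uses exactly $k_0$ vertices in each gadget and selects a hyperedge there. The added edges force the $n$ open cells to have distinct values. So the selected hyperedges form a perfect matching.

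Conversely, given a perfect matching, assign one hyperedge to each gadget and use Lemma 13. Every added edge loses an endpoint, so this is a solution of size $k$.

A compression of size $O(k^{r/2-\varepsilon})$ would thus give one of size $O(n^{r-2\varepsilon})$ for perfect matching.

**(b)** Given a large $k$, choose the largest $n$ with $k_0\le k$, so that $n=\Omega_\eta(k)$. Let $G$ be the disjoint union of one gadget for $\mathcal R=\emptyset$ and $k-k_0$ copies of $K_{W+1}$. By Lemma 13, $G$ has no solution of size at most $k$. So it contains a minor-minimal obstruction $O$ as a minor. Fix branch sets for $O$ in $G$.

We claim that each of the $n^d$ level-0 pieces contains a whole branch set. Suppose a piece $P$ does not. Then every branch set meeting $P$ also meets $N_G(P)$. Hence $O$ is a minor of the graph $G_P$ obtained by deleting $P$ and making $N_G(P)$ a clique.

Extend the address of $P$ to a tuple $\mathbf a$. In $G_P$, make the deletions that Lemma 13 prescribes for the relation $\{\mathbf a\}$, and delete one vertex from each added $K_{W+1}$. Only the single vertex $x_0^{a_0}$ of $N_G(P)$ survives, so no new edge survives. What remains of the gadget is a subgraph of the graph left in Lemma 13.

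Thus $G_P$ has a solution of size $k$, and so its minor $O$ has one of size at most $k$. This contradiction proves the claim. The level-0 pieces are disjoint, so $|V(O)|\ge n^d=\Omega_\eta(k^d)$. ∎
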